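\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dive}{div}

\title{Gradient play, Cournot-Nash equilibria\\ and the Ma-Trudinger-Wang condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
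\maketitle

\begin{abstract}
We ask whether the players of a non-atomic game reach a Cournot-Nash equilibrium when each of them follows the gradient of her own cost, perturbed by a noise of small intensity $\eps$. In the potential games of Blanchet and Carlier, with logarithmic congestion, the answer is decided by the transport cost. If this cost satisfies the weak Ma-Trudinger-Wang condition, the total time spent away from approximate equilibria is $O(1/\eps)$, for all type distributions, all initial conditions and all symmetric interactions, convex or not. When the equilibrium is unique, play converges to it as soon as the noise decreases to $0$ with $\int^\infty\eps(t)\dd t=\infty$. If the condition fails, there is a pure congestion game with finitely many types in which the players stay away from equilibrium for a time exponential in $1/\eps$.

\medskip\noindent\textbf{Keywords:} Cournot-Nash equilibria, optimal transport, learning in games, Ma-Trudinger-Wang condition, metastability, logarithmic Sobolev inequalities.
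\end{abstract}

\section{Introduction}

Games with a continuum of players go back to \cite{Aumann} and \cite{Schmeidler}. In the formulation of \cite{MasColell}, an equilibrium is a joint distribution $\gamma$ of types $x$ and actions $y$ under which almost every player best responds to the distribution $\nu$ of actions. \cite{BC} studied costs of the form $c(x,y)+\V[\nu](y)$, where $\V$ combines local congestion with a symmetric interaction. They obtained equilibria by minimising a potential related to optimal transport, and found a hidden convexity which gives uniqueness in dimension one and for the quadratic cost. Non-potential games and numerical methods were later treated by \cite{BC2} and \cite{BCN}.

These results tell an analyst how to find an equilibrium. They do not explain why the players should arrive at one. The last section of \cite{BC} proposes an explanation at a formal level: each player moves down the gradient of her own cost, and $\nu$ follows a Wasserstein gradient flow. Their equation is closed in $\nu$ because types and actions are taken to be optimally matched at all times. In dimension two or more, individual gradient steps destroy this optimality, and one has to follow the joint distribution. The difficulty is then that a gradient only detects local improvements, whereas an equilibrium requires each player's action to be globally optimal.

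The usual remedy is a small noise. The action of a player of type $x$ evolves by
\begin{equation}\label{sde}
\dd Y_t=-\nabla_y\big(c(x,Y_t)+\V[\nu_t](Y_t)\big)\dd t+\sqrt{2\eps}\dd B_t ,
\end{equation}
where $\nu_t$ is the current distribution of actions. We call this \emph{gradient play}. For a single player in a non-convex landscape the remedy is very slow. Leaving a well takes a time $e^{\mathrm{const}/\eps}$, and the noise cannot be lowered faster than $\mathrm{const}/\log t$, see \cite{HKS}.

\smallskip

We determine exactly for which transport costs a congested population escapes this obstruction. The criterion is the weak curvature condition (MTW), introduced by \cite{MTW} and \cite{TW} in the regularity theory of optimal maps. We work with logarithmic congestion and under the standard twist and convexity assumptions on $c$.
\begin{itemize}
\item If (MTW) holds, the total time during which the players' average regret exceeds a given level is $O(1/\eps)$. The bound is uniform in the type distribution and in the initial condition, and requires no convexity of the interaction (Theorem~\ref{thm:time}).
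\item If moreover the equilibrium is unique, as in the uniqueness theorems of \cite{BC}, play converges to it whenever the noise decreases to zero with $\int^\infty\eps(t)\dd t=\infty$ (Theorem~\ref{thm:cool}). Convexity or hidden convexity gives a polynomial rate (Proposition~\ref{prop:rate}).
\item If (MTW) fails, there is a game with a convex potential, and no interaction other than congestion, in which the regret stays bounded below for a time $e^{\mathrm{const}/\eps}$ (Theorem~\ref{thm:trap}).
\end{itemize}
The quadratic cost satisfies (MTW), and so does every admissible cost in dimension one. The cost $|x-y|^p$ with $p>1$, $p\ne2$, does not in dimension two or more.

The mechanism is the following. Congestion forces every action to be used. If the population is nearly at rest, every action is therefore nearly a local optimum for those who use it. Under (MTW) this constrains the landscape so much that no type has a spurious well. Theorem~\ref{thm:static} makes this quantitative, in the form of two functional inequalities for an arbitrary, non-convex, price function.

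\smallskip

Gradient dynamics for populations were studied in economics by \cite{FO}. For two populations, systems like ours were solved by \cite{Laborde}. If congestion is replaced by a prescribed distribution of actions and the noise is removed, one obtains the flow of \cite{AHT}, see also \cite{Brenier}. The works closest to ours concern noisy dynamics of this kind. \cite{CMMS} and \cite{CLP} prove convergence to the entropic optimal plan at fixed noise. The latter obtain an exponential rate for the quadratic cost when the noise is large enough or the marginals are Gaussian. For mean-field Langevin dynamics with a convex potential, \cite{NWS} and \cite{Chizat} derive rates from a uniform logarithmic Sobolev inequality, whose constant is in general exponential in $1/\eps$. Better constants are known when the absence of spurious wells is assumed, as in \cite{CS}. Here it is produced by the game itself.

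The static link between (MTW) and the passage from local to global $c$-convexity is due to \cite{Loeper}, \cite{TW} and \cite{KM}, and Lemma~\ref{lem:seg} below comes from that theory. Derivatives of conditional expectations, on which our estimate rests, are also used by \cite{CLP}. Our counterexample starts from Loeper's configuration. To our knowledge, the inequalities of Theorem~\ref{thm:static} and the dynamical characterisation of (MTW) are new.

\smallskip

Section~\ref{sec:model} describes the game and the dynamics. Section~\ref{sec:static} states the functional inequalities, Section~\ref{sec:conv} the convergence results and Section~\ref{sec:trap} the converse. Some final comments are in Section~\ref{sec:concl}. Appendix~\ref{app:tool} collects the known results that we use, and Appendix~\ref{app:proofs} contains the proofs.

\section{The model}\label{sec:model}

\subsection{Costs and equilibria}

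The type space $X$ and the action space $Y=\overline\Omega$ are closures of bounded open subsets of $\R^d$, and $\partial\Omega$ is smooth. The cost $c$ is of class $C^4$ near $X\times Y$. Throughout the paper we assume that
\begin{itemize}
\item $\det D^2_{xy}c\neq0$ on $X\times Y$, and the maps $\nabla_xc(x,\cdot)$ on $Y$ and $\nabla_yc(\cdot,y)$ on $X$ are injective;
\item the sets $Z_x:=\nabla_xc(x,Y)$ and $P_y:=-\nabla_yc(X,y)$ are convex, for all $x\in X$ and $y\in Y$.
\end{itemize}
The first assumption is a generalised Spence-Mirrlees condition. For the quadratic cost, the second says that $X$ and $Y$ are convex.

A \emph{game} is given by a probability measure $\mu$ on $X$, a number $\kappa>0$, a function $v\in C^1(Y)$ and a symmetric function $\phi\in C^1(Y\times Y)$. Identifying measures on $Y$ with their densities, we set
\begin{gather*}
\V[\nu](y):=\kappa\log\nu(y)+v(y)+\int_Y\phi(y,z)\dd\nu(z),\\
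\E[\nu]:=\int_Y(\kappa\log\nu+v)\dd\nu+\frac12\iint_{Y^2}\phi\dd\nu\dd\nu .
\end{gather*}
A \emph{profile} is a probability measure $\gamma$ on $X\times Y$ with first marginal $\mu$. Its second marginal is always denoted by $\nu$. The potential of the game is
\[
\J[\gamma]:=\int c\dd\gamma+\E[\nu],
\]
with the value $+\infty$ if $\nu$ does not have finite entropy. For a continuous \emph{price} $U$ on $Y$, the average regret of the players is
\[
\Gap(\gamma,U):=\int\Big(c(x,y)+U(y)-\min_{z\in Y}\{c(x,z)+U(z)\}\Big)\dd\gamma(x,y).
\]

\begin{defi}
If $\nu$ has a positive continuous density, we set $\Gap(\gamma):=\Gap(\gamma,\V[\nu])$. Such a profile is a \emph{Cournot-Nash equilibrium} if $\Gap(\gamma)=0$.
\end{defi}

This agrees with the definition of \cite{BC}, since logarithmic congestion forces their equilibria to have a positive continuous density.

\subsection{Gradient play}

The noise level is a non-increasing $C^1$ function $\eps:[0,\infty)\to(0,\frac12]$. Write $\gamma_t=\mu(\mathrm dx)\rho_x(t,y)\dd y$. The Fokker-Planck form of \eqref{sde}, with reflection at the boundary, is
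\begin{equation}\label{pde}
\partial_t\rho_x=\dive\Big(\eps\nabla\rho_x+\rho_x\nabla\big(c(x,\cdot)+\V[\nu_t]\big)\Big),\qquad \nu_t=\int_X\rho_x(t,\cdot)\dd\mu(x),
\end{equation}
with zero flux through $\partial\Omega$. Derivatives are taken in $y$ unless otherwise indicated. A \emph{trajectory} is a Borel family of probability densities solving \eqref{pde} weakly and such that, for every $T$, the functions $\log\rho_x$ are continuous and are bounded in $L^\infty([0,T]\times Y)\cap L^2(0,T;H^1(\Omega))$ uniformly in $x$. An initial profile is \emph{admissible} if $\log\rho_x(0,\cdot)$ is bounded in $C^1(Y)$ uniformly in $x$.

For a profile with densities $\rho_x$ and a price $U$, define the entropy and the dissipation
\begin{gather*}
\Ent(\gamma):=\int\log(|Y|\rho_x(y))\dd\gamma\ge0,\\
\D(\gamma,U):=\int|b|^2\dd\gamma,\quad\text{where}\quad b:=\nabla(c+U+\eps\log\rho).
\end{gather*}
Let $\F_\eps:=\J+\eps\Ent$. Along a trajectory we write $\F(t):=\F_{\eps(t)}[\gamma_t]$ and $\D(t):=\D(\gamma_t,\V[\nu_t])$.

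We fix an arbitrary $\alpha\in(0,1)$. In this section and in Section~\ref{sec:conv}, the constants $C$ depend only on $\alpha$, $c$, $X$, $Y$, $\kappa$ and the $C^1$ norms of $v$ and $\phi$. They do not depend on $\mu$, on the noise or on the initial profile.

\begin{prop}[Existence and a priori bounds]\label{prop:exist}
Every admissible profile is the starting point of a trajectory. Along any trajectory, $\F$ is locally absolutely continuous, $\F'=-\D+\eps'\Ent(\gamma_t)\le-\D$, and
\begin{gather}
\|\log\nu_t\|_{C^\alpha(Y)}\le C\quad\text{for } t\ge1,\label{holder}\\
\Ent(\gamma_t)\le C\log\frac{2+\D(t)}{\eps(t)}\quad\text{for a.e. } t\ge1,\label{entb}\\
\F(2)\le C,\qquad\int_2^\infty\D(t)\dd t\le C.\label{diss}
\end{gather}
\end{prop}

See Appendix~\ref{pf:exist} for the proof. Uniqueness of trajectories is not needed, since our statements hold for all of them.

\subsection{The Ma-Trudinger-Wang condition}

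For $p\in P_y$, let $x(y,p)$ be the type such that $-\nabla_yc(x(y,p),y)=p$. For $\xi,\eta\in\R^d$, set
\[
\mathfrak S(y,p;\xi,\eta):=-\sum_{i,j,k,l}\frac{\partial^2}{\partial p_k\partial p_l}\Big[(\partial_{y_i}\partial_{y_j}c)\big(x(y,p),y\big)\Big]\xi_i\xi_j\eta_k\eta_l .
\]
The weak Ma-Trudinger-Wang condition, often called (A3w), reads
\begin{equation}\tag{MTW}
\mathfrak S(y,p;\xi,\eta)\ge0\quad\text{for all } y\in Y,\ p\in P_y \text{ and all } \xi,\eta \text{ with } \xi\cdot\eta=0.
\end{equation}
It is automatic when $d=1$, and $\mathfrak S=0$ for the quadratic cost. Further examples and counterexamples can be found in \cite{MTW} and \cite{TW}.

\section{From local to global optimality}\label{sec:static}

The dissipation measures the local incentives of the players, and the gap their global ones. We now bound the second by the first. Call a profile \emph{regular} if $\log\rho$ is bounded and $\int\|\nabla\rho_x\|^2_{L^2}\dd\mu<\infty$. No constant will depend on these two bounds. The \emph{logit response} to a price $U$ is the profile $\gamma^U$ whose densities are proportional to $e^{-(c(x,\cdot)+U)/\eps}$. We denote relative entropy by $H$.

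\begin{thm}[Local incentives control global ones]\label{thm:static}
Assume {\rm(MTW)} and let $\Lambda\ge1$. There is a constant $C$, depending only on $\alpha,\Lambda,c,X,Y$, with the following property. Let $\mu$ be any type distribution, $\eps\in(0,\frac12]$, $\gamma$ a regular profile with $\Lambda^{-1}\le\nu\le\Lambda$, and $U\in H^1(\Omega)$ a price with $\|U\|_{C^\alpha}\le\Lambda$. Then
\begin{align}
\Gap(\gamma,U)&\le C\sqrt\eps+C\Big(\frac{\D(\gamma,U)}{\eps}\Big)^{\theta},& \theta&:=\frac{\alpha}{\alpha+d},\label{gapineq}\\
\eps H(\gamma\,|\,\gamma^U)&\le C\eps^{-N}\D(\gamma,U),& N&:=2+\frac d\alpha.\label{lsi}
\end{align}
\end{thm}

Inequality \eqref{lsi} is a logarithmic Sobolev inequality for the measures $e^{-(c(x,\cdot)+U)/\eps}$, averaged over the types. For a single type and a double-well price, the best constant over all densities is exponential in $1/\eps$. It becomes polynomial under a condition on the aggregate $\nu$ alone, although each type may be as concentrated as it likes.

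The proof is in Appendix~\ref{pf:static}. The idea is easiest to see for $c=\frac12|x-y|^2$. Let $m(y)$ be the mean type of the players who choose $y$. A direct computation gives
\[
m=\nabla\big(\tfrac12|y|^2+U+\eps\log\nu\big)-\mathbb E[b\,|\,y],\qquad \eps\,\partial_jm_k=\Cov(x_k,\,x_j+b_j\,|\,y).
\]
If $b=0$, then $Dm$ is a covariance matrix, so $\frac12|y|^2+U$ is convex up to $O(\eps)$. If $b$ is small, the defect of monotonicity of $m$ is at most $\mathbb E[|b|^2|\,y]/4\eps$. This is small on average over $Y$ because $\nu$ is bounded below. For a general cost an additional term appears, and (MTW) is what allows the covariance to absorb it.

\section{Convergence to equilibrium}\label{sec:conv}

\subsection{Constant noise}

Our first dynamical result holds in every game, whatever the number of its equilibria.

\begin{thm}[Gradient play finds approximate equilibria]\label{thm:time}
Assume {\rm(MTW)}. Let $\delta>0$ and let the noise be a constant $\eps\le\delta^2/C$. Then, along every trajectory,
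\[
\big|\{t\ge2:\ \Gap(\gamma_t)>\delta\}\big|\le\frac{C}{\eps\,\delta^{1+d/\alpha}} .
\]
If $\E$ is convex, then for every constant noise $\eps$ and all $t\ge2$,
\[
\F_\eps[\gamma_t]-\inf\F_\eps\le C\exp\big(-\eps^N(t-2)/C\big).
\]
\end{thm}

With $\eps=\delta^2/C$, the total time spent at profiles with regret larger than $\delta$ is polynomial in $1/\delta$. The proof is in Appendix~\ref{pf:time}.

\subsection{Decreasing noise}

Exact equilibria are obtained by letting the noise vanish. It may do so as fast as $1/t$.

\begin{thm}[Convergence to the equilibrium]\label{thm:cool}
Assume {\rm(MTW)}, $\eps(t)\to0$ and $\int_0^\infty\eps(t)\dd t=\infty$. Then every trajectory has an equilibrium among its weak limit points as $t\to\infty$. If the game has only one equilibrium $\gamma^*$, then $\gamma_t\to\gamma^*$ weakly and $\nu_t\to\nu^*$ uniformly.
\end{thm}

The theorem is proved in Appendix~\ref{pf:cool}. For smooth data it applies to the games for which \cite{BC} prove uniqueness by hidden convexity, both in dimension one and for the quadratic cost. The next result, proved in Appendix~\ref{pf:rate}, gives a rate.

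\begin{prop}[Rates under convexity or hidden convexity]\label{prop:rate}
Assume one of the following:
\begin{itemize}
\item[(A)] {\rm(MTW)} holds and $\E$ is convex;
\item[(B)] $c=\frac12|x-y|^2$, $\mu$ is absolutely continuous, $v$ is convex, and $\phi$ is convex and $C^2$.
\end{itemize}
Then, along every trajectory and for $2\le s<t$,
\[
\J[\gamma_t]-\min\J\le C\sqrt{\eps(s)}+C\Big(\int_s^t\eps(\tau)\dd\tau\Big)^{-\theta}.
\]
In case {\rm(B)}, $C$ also depends on $\|\phi\|_{C^2}$.
\end{prop}

For instance, $\eps(t)=\frac12(1+t)^{-2\alpha/(3\alpha+d)}$ gives the rate $t^{-\alpha/(3\alpha+d)}$.

\section{Necessity of the Ma-Trudinger-Wang condition}\label{sec:trap}

Congestion acts as a diffusion of order one on the aggregate $\nu$. One might think that this alone rules out slow convergence. It does not, because it does nothing to mix the types.

\begin{thm}[Exponentially long trapping]\label{thm:trap}
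Assume that {\rm(MTW)} fails. Let $\kappa>0$, $v=0$ and $\phi=0$. There are a type distribution $\mu$ with at most $2d$ atoms and numbers $\delta,\eps_0>0$ with the following property. For every constant noise $\eps\le\eps_0$, there is an admissible profile such that every trajectory starting from it satisfies
\[
\Gap(\gamma_t)>\delta\qquad\text{for all } 0\le t\le e^{\delta/\eps}.
\]
\end{thm}

In this game a fixed fraction of the population sits in a well created by the congestion of the other types. The landscape moves with the players, so one has to exclude that a few escapes set off many more. This is done in Appendix~\ref{pf:trap}.

For a given game, let $T(\eps,\delta)$ be the supremum, over all trajectories with constant noise $\eps$, of the total time during which $\Gap(\gamma_t)>\delta$. Theorems~\ref{thm:time} and~\ref{thm:trap} show that there is no intermediate regime.

\begin{coro}[A dynamical characterisation of (MTW)]
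The following statements are equivalent:
\begin{itemize}
\item $c$ satisfies {\rm(MTW)};
\item for every game and every $\delta>0$, $T(\eps,\delta)=O(1/\eps)$ as $\eps\to0$;
\item for every game and every $\delta>0$, $T(\eps,\delta)\le e^{o(1/\eps)}$ as $\eps\to0$.
\end{itemize}
\end{coro}

\section{Concluding remarks}\label{sec:concl}

\subsection{The role of congestion and symmetry}

Congestion cannot be dispensed with. If $\kappa=0$ and $\phi=0$, the players are independent, and a suitable double-well $v$ traps them for an exponential time whatever the cost. Theorem~\ref{thm:static}, on the other hand, does not involve the form of $\V$. The logarithm serves to obtain the bounds of Proposition~\ref{prop:exist}, and the symmetry of $\phi$ to make the dissipation integrable. For a non-symmetric $\phi$, \eqref{holder} and \eqref{gapineq} still show that a population which is nearly at rest, in the sense that $\D\ll\eps$, is nearly at equilibrium. We do not claim that it comes to rest.

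\subsection{Limits of the results}

The exponents $\theta$ and $N$ depend on the dimension, and we have not tried to optimise them. Power congestion functions, under which some actions may be left unused, are not covered. Neither is the noiseless dynamics.

\appendix

\section{The toolbox}\label{app:tool}

\subsection*{Segments}

Let $\Theta_x:Z_x\to Y$ be the inverse of $\nabla_xc(x,\cdot)$. These maps are $C^3$ and bi-Lipschitz, uniformly in $x$. The \emph{$c$-segment based at $x_0$} from $y_0=\Theta_{x_0}(z_0)$ to $y_1=\Theta_{x_0}(z_1)$ is the curve
\[
y_t:=\Theta_{x_0}\big((1-t)z_0+tz_1\big),\qquad t\in[0,1].
\]
The next lemma is the infinitesimal form of Loeper's maximum principle, see \cite{KM} and \citet[Chapter~12]{Villani}. We include the short proof.

\begin{lem}\label{lem:seg}
Let $y_t$ be a $c$-segment based at $x_0$, let $x\in X$ and $h_x(t):=c(x_0,y_t)-c(x,y_t)$. Set $p_0:=-\nabla_yc(x_0,y_t)$ and $\eta:=-\nabla_yc(x,y_t)-p_0$. Then
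\begin{equation}\label{taylor}
h_x'(t)=\eta\cdot\dot y_t,\qquad h_x''(t)=\int_0^1(1-s)\,\mathfrak S(y_t,p_0+s\eta;\dot y_t,\eta)\dd s .
\end{equation}
Under {\rm(MTW)}, $h_x''\ge-L|h_x'|$ for a constant $L$ depending only on $c,X,Y$.
\end{lem}

\begin{proof}
The first formula is immediate. Fix $t$ and regard $h_x''(t)$ as a function of $p=p_0+\eta\in P_{y_t}$. It equals $-D^2_{yy}c(x(y_t,p),y_t)\dot y_t\cdot\dot y_t$ plus an affine function of $p$. It vanishes at $p_0$. So does its gradient, because $\nabla_xc(x_0,y_t)$ is affine in $t$. Taylor's formula in the convex set $P_{y_t}$ gives \eqref{taylor}. Under (MTW), splitting $\eta$ into its components orthogonal and parallel to $\xi$ gives $\mathfrak S(y,p;\xi,\eta)\ge-C|\xi||\eta||\xi\cdot\eta|$. Finally, $\eta$ and $\dot y_t$ are bounded.
\end{proof}

\subsection*{Linear parabolic equations}

Fix $q$ with $\alpha<1-(d+2)/q$. Consider weak solutions of
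\begin{equation}\label{lin}
\partial_tn=\dive\big(a(t)\nabla n+F\big)
\end{equation}
with zero flux through $\partial\Omega$, where $a_0\le a(t)\le1/a_0$. We use three classical facts, for which we refer to \cite{LSU}, \cite{AS} and \cite{Krylov}. Boundary estimates reduce to interior ones by even reflection in normal coordinates. The constants depend on $\Omega,a_0,q,\alpha$ and on the quantities indicated.
\begin{itemize}
\item[(P1)] Let $s\ge0$, $I=(s+\frac12,s+2)$ and $I'=(s,s+2)$. Then
\[
\|\nabla n\|_{L^q(I\times\Omega)}+\sup_{t\in I}\|n(t)\|_{C^\alpha}\le C\big(\|F\|_{L^q(I'\times\Omega)}+\|n\|_{L^q(I'\times\Omega)}\big).
\]
For $s=0$ one may take $I=I'$, provided $C\|n(0)\|_{C^1}$ is added on the right.
\item[(P2)] Let $F=nB$ with $B\in L^q((0,T)\times\Omega)$, and let $\log n(0)\in C^1(Y)$. Then \eqref{lin} has a unique solution in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. It is positive, and $\log n$ is bounded in $L^2(0,T;H^1)$ and in a H\"older space on $[0,T]\times Y$, in terms of $T$, $\|B\|_{L^q}$ and $\|\log n(0)\|_{C^1}$.
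\item[(P3)] Let $F=nB$ with $B$ bounded, and let each $n(t)$ be a probability density. Then, by Harnack's inequality, $|\log n(t)|\le C$ for $t\ge\frac14$, in terms of $\|B\|_\infty$.
\end{itemize}

\subsection*{Entropy inequalities}

Let $\pi$ be a probability density on $Y$ with $|\log\pi|\le m$, and write $\Ent_\pi(k^2):=\int k^2\log(k^2/\int k^2\dd\pi)\dd\pi$. Choose $\sigma>0$ with $H^1(\Omega)\subset L^{2+2\sigma}$. If $\int k^2\dd\pi=1$, the Jensen and Sobolev inequalities give
\begin{equation}\label{defect}
\Ent_\pi(k^2)\le\frac1\sigma\log\int|k|^{2+2\sigma}\dd\pi\le C(1+m)+C\log\Big(1+\int|\nabla k|^2\dd\pi\Big).
\end{equation}
We also use Rothaus' lemma \citep[Lemma~5.1.4]{BGL}: with $\bar k=\int k\dd\pi$,
\begin{equation}\label{rothaus}
\Ent_\pi(k^2)\le\Ent_\pi\big((k-\bar k)^2\big)+2\Var_\pi(k).
\end{equation}

\section{Proofs of the results}\label{app:proofs}

For a function $h(x,y)$, we denote by
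\[
\av h(y):=\frac1{\nu(y)}\int_Xh(x,y)\rho_x(y)\dd\mu(x)
\]
its mean over the players who choose $y$. The symbols $\Cov$ and $\Var$ without subscript refer to this conditional law. We set $\omega:=\av{\nabla c}$.

\subsection{Proof of Proposition~\ref{prop:exist}}\label{pf:exist}

\emph{Existence.} Let $B_0:=\|\nabla_yc\|_\infty+\|\nabla v\|_\infty+\|\nabla_y\phi\|_\infty$. Let $\mathcal B$ be the convex set of continuous vector fields on $[0,\infty)\times Y$ bounded by $B_0$, with the topology of locally uniform convergence. Given $B\in\mathcal B$, let $n$ solve
\[
\partial_tn=\dive\big((\kappa+\eps)\nabla n+nB\big),\qquad n(0)=\nu_0 .
\]
By (P2) and (P1), $\log n$ is H\"older continuous and $\nabla\log n\in L^q$ on bounded time intervals, uniformly in $B$. By (P2) again, we can solve the linear equations obtained from \eqref{pde} by replacing $\nu_t$ with $n(t)$. Their solutions $\rho_x$ obey the bounds of (P2) uniformly in $x$ and $B$. Set $\nu:=\int\rho_x\dd\mu$ and
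\[
B':=\av{\nabla c}+\nabla v+\int_Y\nabla_y\phi(\cdot,z)n(t,z)\dd z .
\]
The map $B\mapsto B'$ sends $\mathcal B$ into a locally equicontinuous subset of $\mathcal B$.

This map is continuous. Indeed, by compactness and the uniqueness in (P2), $n$ depends continuously on $B$, and so does $\nabla\log n$ for the weak $L^q$ topology. The same argument then applies to each $\rho_x$. It also shows that $\rho_x$ depends continuously on $(x,\rho_x(0))$, hence measurably on $x$.

The Schauder-Tychonoff theorem gives a fixed point $B$. Both $n$ and $\nu$ then solve \eqref{lin} with $a=\eps$, drift $B+\kappa\nabla\log n$ and the same initial value. Thus $n=\nu$, and we have a trajectory.

\emph{Bounds.} Along any trajectory, $\rho_x$ and $\nu$ lie locally in $L^2(H^1)$, have time derivatives in $L^2((H^1)')$, and are bounded above and away from zero. The chain rule applies and gives the formula for $\F'$. Integrating \eqref{pde} in $x$ gives
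\begin{equation}\label{agg}
\partial_t\nu=\dive\big(\nu\av b\big),\qquad\av b=(\kappa+\eps)\nabla\log\nu+B,\qquad|B|\le B_0 .
\end{equation}
Hence \eqref{holder} follows from (P3) and (P1). The second identity in \eqref{agg} also gives $\int|\nabla\V[\nu]|^2\dd\nu\le C(1+\D)$. By the definition of $b$,
\[
\eps^2\int\|\nabla\sqrt{\rho_x}\|_{L^2}^2\dd\mu\le C(1+\D).
\]
Applying \eqref{defect} with $\pi$ uniform, and then Jensen's inequality in $x$, we get \eqref{entb}.

It follows that $\F\le C_1\log(2+\D)$ for a.e.\ $t\ge1$, so that $\F'\le2-e^{\F/C_1}$. Suppose that $e^{\F(2)/C_1}>4$. Since $\F$ is non-increasing, $(e^{-\F/C_1})'\ge1/(2C_1)$ on $[1,2]$, whence $e^{\F(2)/C_1}\le2C_1$. In all cases $\F(2)\le C$. As $\F\ge\inf\J\ge-C$, this proves \eqref{diss}.

\subsection{Proof of Theorem~\ref{thm:static}}\label{pf:static}

Write $\D=\D(\gamma,U)$, $\Psi_x:=c(x,\cdot)+U$, $W:=U+\eps\log\nu$ and $\beta^2:=\av{|b|^2}$. Then
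\[
\int_Y\beta^2\dd y\le\Lambda\D,\qquad|W-U|\le\eps\log\Lambda .
\]
Since $\gamma$ is regular, $W$ and $\omega$ belong to $H^1\cap L^\infty$. From $\eps\nabla\log\rho=b-\nabla c-\nabla U$ we obtain, almost everywhere in $Y$,
\begin{equation}\label{ident}
\nabla W=\av b-\omega,\qquad\partial_j\omega_k=\av{\partial_{jk}c}+\frac1\eps\Cov(\partial_kc,\,b_j-\partial_jc).
\end{equation}

\emph{Step 1: an estimate along random segments.} Let $(x_0,y_0,y_1)$ be random, and let $y_t$ be the corresponding $c$-segment based at $x_0$. Suppose that, for each $t\in[0,1]$, the law of $y_t$ has a density bounded by $K$. Set
\begin{equation}\label{R}
R:=\int_0^1\Big(\eps+\frac{\beta^2(y_t)}\eps\Big)\dd t,\qquad\text{so that}\qquad\mathbb ER\le\eps+\frac{K\Lambda\D}\eps .
\end{equation}
We claim that, almost surely,
\begin{align}
\Psi_{x_0}(y_0)-\Psi_{x_0}(y_1)&\le C|\nabla c(x_0,y_0)-\omega(y_0)|+CR,\label{drop}\\
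\max_{t\in[0,1]}\Psi_{x_0}(y_t)&\le\max\{\Psi_{x_0}(y_0),\Psi_{x_0}(y_1)\}+CR.\label{barrier}
\end{align}

Approximate $W$ and $\omega$ in $H^1$ by smooth functions, and use the density bound and Fubini's theorem. This shows that, almost surely, $W(y_t)$ and $\omega(y_t)$ agree, at $t=0$ and at almost every $t$, with absolutely continuous functions whose derivatives are given by the chain rule. We work with these representatives. With $h_x$ as in Lemma~\ref{lem:seg}, put
\[
g(t):=c(x_0,y_t)+W(y_t),\qquad\zeta(t):=\av{h'}=\big(\nabla c(x_0,y_t)-\omega(y_t)\big)\cdot\dot y_t .
\]
The function $h'_x+\nabla c(x,y_t)\cdot\dot y_t$ does not depend on $x$. Hence \eqref{ident} gives
\[
g'=\zeta+\av b\cdot\dot y,\qquad\zeta'=\av{h''}+\frac1\eps\Cov(h',\,h'+b\cdot\dot y).
\]
Let $\sigma^2:=\Var(h')$. By Lemma~\ref{lem:seg}, $\av{h''}\ge-L\av{|h'|}\ge-L|\zeta|-L\sigma$. Therefore
\[
\zeta'\ge-L|\zeta|-L\sigma+\frac{\sigma^2-\sigma\beta|\dot y|}\eps\ge-L|\zeta|-\frac{(L\eps+\beta|\dot y|)^2}{4\eps}.
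\]
Gronwall's lemma, applied to the negative part $\zeta_-$, yields
\begin{equation}\label{gron}
\zeta_-(t)\le e^L\big(\zeta_-(s)+CR\big)\qquad\text{for }0\le s\le t\le1 .
\end{equation}
Let $Q(t):=\int_0^t\zeta$. Since $\beta\le\eps+\beta^2/\eps$ and $|W-U|\le C\eps$, we have
\[
|\Psi_{x_0}(y_t)-\Psi_{x_0}(y_0)-Q(t)|\le CR\qquad\text{for all }t .
\]
Now \eqref{drop} follows from \eqref{gron} with $s=0$. If $Q$ reaches its maximum at an interior point $s$, then $\zeta(s)=0$, and \eqref{gron} gives $Q(1)\ge Q(s)-CR$. This proves \eqref{barrier}.

\emph{Step 2: proof of \eqref{gapineq}.} Let $z^*(x)\in Z_x$ be a Borel selection such that $\Theta_x(z^*(x))$ minimises $\Psi_x$, and let $r\in(0,1]$. Draw $(x_0,y_0)$ according to $\gamma$, then draw $z$ uniformly in $Z_{x_0}$, and set
\[
y_1:=\Theta_{x_0}\big((1-r)z^*(x_0)+rz\big).
\]
Then $\Psi_{x_0}(y_1)\le\min\Psi_{x_0}+Cr^\alpha$. Given $(x_0,y_0)$ and $t>0$, the point $y_t$ lies in the ball $B(y_0,Ct)$ and has density at most $C(tr)^{-d}$. Its unconditional density at $y$ is thus at most $C(tr)^{-d}\nu(B(y,Ct))\le Cr^{-d}$. Step~1 applies with $K=Cr^{-d}$. Taking expectations in \eqref{drop}, we get
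\[
\Gap(\gamma,U)\le C\Big(r^\alpha+\eps+\frac{\D}{\eps r^d}+\|\Sigma\|_{L^2(Y)}\Big),\qquad\Sigma^2:=\av{|\nabla c-\omega|^2}.
\]
The trace of the second identity in \eqref{ident} gives $\Sigma^2\le\eps(C-\dive\omega)+\Sigma\beta$. As $\omega$ is bounded, the divergence theorem gives $|\int_Y\dive\omega|\le C$. Hence $\|\Sigma\|_{L^2}^2\le C(\eps+\D)$. Using $\sqrt\D\le\eps+\D/\eps$, we arrive at
\[
\Gap(\gamma,U)\le C\Big(\sqrt\eps+r^\alpha+\frac{\D}{\eps r^d}\Big).
\]
If $\D\le\eps$, take $r=(\D/\eps)^{1/(\alpha+d)}$, or let $r\to0$ if $\D=0$. If $\D>\eps$, then \eqref{gapineq} holds because the gap is bounded.

\emph{Step 3: proof of \eqref{lsi}.} Let $\pi_x$ be the density of type $x$ in $\gamma^U$, and $k_x:=\sqrt{\rho_x/\pi_x}$. Then
\begin{equation}\label{HI}
H(\gamma\,|\,\gamma^U)=\int\Ent_{\pi_x}(k_x^2)\dd\mu,\qquad\frac\D{4\eps^2}=\iint|\nabla k_x|^2\dd\pi_x\dd\mu .
\end{equation}
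Since $|\log\pi_x|\le C/\eps$, inequality \eqref{defect} and homogeneity give, for all $k\in H^1$,
\begin{equation}\label{defect2}
\Ent_{\pi_x}(k^2)\le C\int|\nabla k|^2\dd\pi_x+\frac C\eps\int k^2\dd\pi_x .
\end{equation}
Thus $\eps H(\gamma|\gamma^U)\le C\D/\eps+C$, which proves \eqref{lsi} when $\D\ge\eps^N$.

Assume now that $\D\le\eps^N$, and let $r:=\eps^{1/\alpha}$. Fix $x\in X$ and $z_0,z_1\in Z_x$, and set $z_t:=(1-t)z_0+tz_1$. Apply Step~1 to the segment $\Theta_x((1-r)z_t+rz)$, with $z$ uniform in $Z_x$. Here $K=Cr^{-d}$, so $\mathbb ER\le C\eps$ by \eqref{R}. Some realisation therefore satisfies \eqref{barrier} with $R\le C\eps$. It stays within $Cr$ of $\Theta_x(z_t)$, and $\Psi_x$ varies by at most $C\eps$ over such a distance. Consequently
\[
\Psi_x(\Theta_x(z_t))\le\max\{\Psi_x(\Theta_x(z_0)),\Psi_x(\Theta_x(z_1))\}+C\eps\qquad\text{for all }t\in[0,1].
\]

Let $\pi$ be the density of $\pi_x$ in the coordinates $z\in Z_x$. The last inequality gives $\min\{\pi(z_0),\pi(z_1)\}\le C\pi(z_t)$. Moreover, $\Psi_x\circ\Theta_x\le\min\Psi_x+C\eps$ on $(1-r)z^*(x)+rZ_x$, so that $\pi\le Cr^{-d}$. Hence $\pi(z_0)\pi(z_1)\le Cr^{-d}\pi(z_t)$. The classical argument by paths now gives, for smooth $k$ on $Z_x$,
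\begin{align*}
\Var_\pi(k)&=\frac12\iint|k(z_1)-k(z_0)|^2\pi(z_0)\pi(z_1)\dd z_0\dd z_1\\
&\le Cr^{-d}\int_0^1\!\!\iint|\nabla k(z_t)|^2\pi(z_t)\dd z_0\dd z_1\dd t\le Cr^{-d}\int|\nabla k|^2\dd\pi .
\end{align*}
In the last step we took $z_t$ as a variable in place of $z_0$ for $t\le\frac12$, and in place of $z_1$ otherwise. The inequality extends to $H^1$ by density and transfers back to $Y$. Together with \eqref{rothaus} and \eqref{defect2}, it gives
\[
\Ent_{\pi_x}(k^2)\le C\eps^{-1-d/\alpha}\int|\nabla k|^2\dd\pi_x .
\]
We conclude by \eqref{HI}.

\subsection{Proof of Theorem~\ref{thm:time}}\label{pf:time}

By \eqref{holder}, Theorem~\ref{thm:static} applies to $\gamma_t$ and $U=\V[\nu_t]$ for a.e.\ $t\ge1$, with a fixed $\Lambda$. If $\eps\le\delta^2/C$ with $C$ large, then \eqref{gapineq} shows that $\Gap(\gamma_t)>\delta$ implies $\D(t)\ge\eps\delta^{1/\theta}/C$. The first claim follows from \eqref{diss}.

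For the second we argue as \cite{NWS} and \cite{Chizat}. If $\E$ is convex, then $\E[\nu']\ge\E[\nu_t]+\int U\dd(\nu'-\nu_t)$. Hence, for every profile $\gamma'$,
\[
\F_\eps[\gamma']-\F_\eps[\gamma_t]\ge\eps H(\gamma'|\gamma^U)-\eps H(\gamma_t|\gamma^U)\ge-\eps H(\gamma_t|\gamma^U).
\]
By \eqref{lsi}, $\F-\inf\F_\eps\le-C\eps^{-N}\F'$. It remains to integrate from $t=2$.

\subsection{Proof of Theorem~\ref{thm:cool}}\label{pf:cool}

We start with a remark. Let $\gamma$ be a profile whose marginal $\nu$ is positive and continuous, and let $\gamma'$ be any profile. We have $\int(c+\V[\nu])\dd(\gamma'-\gamma)\ge-\Gap(\gamma)$. By convexity of the entropy,
\begin{equation}\label{lower}
\J[\gamma']\ge\J[\gamma]-\Gap(\gamma)+\frac12\iint\phi\dd(\nu'-\nu)\dd(\nu'-\nu).
\end{equation}
If $\E$ is convex, the same inequality holds without the last term.

Since $\int_2^\infty\D<\infty$ and $\int_2^\infty\eps=\infty$, there are times $t_k\to\infty$ at which \eqref{gapineq} and \eqref{entb} hold and $\D(t_k)/\eps(t_k)\to0$. Then $\Gap(\gamma_{t_k})\to0$ and $\eps(t_k)\Ent(\gamma_{t_k})\to0$. By \eqref{holder}, along a subsequence, $\gamma_{t_k}\to\bar\gamma$ weakly and $\log\nu_{t_k}\to\log\bar\nu$ uniformly. Both $\Gap$ and $\J$ are continuous for this convergence. So $\bar\gamma$ is an equilibrium and $\F(t)$ decreases to $\J[\bar\gamma]$. As $\J[\gamma_t]\le\F(t)$, every limit point $\gamma'$ of the trajectory satisfies $\J[\gamma']\le\J[\bar\gamma]$.

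The weakly lower semicontinuous functional $\J$ has minimisers, and we check that they are equilibria. This is shown by \cite{BC} when $\mu$ is equivalent to the Lebesgue measure. In general, let $\gamma$ be a minimiser. Consider the game with no interaction and with $v$ replaced by $v+\int\phi(\cdot,z)\dd\nu(z)$, and let $\J^\nu$ be its potential, which is convex. Along $\gamma+s(\gamma'-\gamma)$, the difference $\J-\J^\nu$ is a constant plus $O(s^2)$. Hence $\gamma$ minimises $\J^\nu$. By the previous paragraph the new game has an equilibrium $\tilde\gamma$, which also minimises $\J^\nu$ by \eqref{lower}. Strict convexity of the entropy gives $\tilde\nu=\nu$, and then $\int c\dd\tilde\gamma=\int c\dd\gamma$. It follows that $\Gap(\gamma)=0$.

If the equilibrium $\gamma^*$ is unique, it therefore equals $\bar\gamma$ and is the only minimiser of $\J$. All limit points of the trajectory coincide with it. The convergence of $\nu_t$ is uniform by \eqref{holder}.

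\subsection{Proof of Proposition~\ref{prop:rate}}\label{pf:rate}

We first show that, whenever $\nu$ is positive and continuous,
\begin{equation}\label{errb}
\J[\gamma]-\min\J\le C\Gap(\gamma).
\end{equation}
In case (A) this is the remark following \eqref{lower}. In case (B) we make quantitative an argument of \cite{BC}. Let $T_0$ and $T_1$ be the Brenier maps from $\mu$ to $\nu$ and to the second marginal of a minimiser. Set
\[
\gamma^\lambda:=\big(\mathrm{id},(1-\lambda)T_0+\lambda T_1\big)_\#\mu,\qquad\ell^2:=\int|T_1-T_0|^2\dd\mu .
\]
The functional $\E$ is convex along generalised geodesics, that is, along $\lambda\mapsto\nu^\lambda$ \citep[Section~9.3]{AGS}. Since $\J[\gamma^0]\le\J[\gamma]$ and $\J[\gamma^1]=\min\J$,
\[
\J[\gamma^\lambda]\le(1-\lambda)\J[\gamma]+\lambda\min\J-\tfrac12\lambda(1-\lambda)\ell^2 .
\]
On the other hand, with $M:=\|D^2_{yz}\phi\|_\infty+1$, inequality \eqref{lower} gives
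\[
\J[\gamma^\lambda]\ge\J[\gamma]-\Gap(\gamma)-\tfrac12M\lambda^2\ell^2 .
\]
The choice $\lambda=1/(1+M)$ yields \eqref{errb}.

Now let $S:=\int_s^t\eps$. We may assume $S\ge1$, since $\J[\gamma_t]-\min\J\le C$. By \eqref{diss}, there is $\tau\in(s,t)$ at which \eqref{gapineq} and \eqref{entb} hold and $\D(\tau)/\eps(\tau)\le C/S$. Then $\eps(\tau)\Ent(\gamma_\tau)\le C\sqrt{\eps(\tau)}$, and
\[
\J[\gamma_t]\le\F(\tau)\le\min\J+C\Gap(\gamma_\tau)+C\sqrt{\eps(\tau)}\le\min\J+C\sqrt{\eps(s)}+CS^{-\theta}.
\]

\subsection{Proof of Theorem~\ref{thm:trap}}\label{pf:trap}

In this proof the constants may depend on the game that we construct, but not on $\eps$ or $t$. We write $c_i:=c(x_i,\cdot)$.

\emph{Step 1: a spurious well.} As (MTW) fails, $d\ge2$. By continuity, there are interior points $x_0\in X$ and $\bar y\in Y$ and vectors $\xi\perp\eta_0$ such that $\mathfrak S(\bar y,p_0;\xi,\eta_0)<0$, where $p_0=-\nabla c_0(\bar y)$. The same inequality holds for $p$ near $p_0$ and for $\eta$ in an open double cone around $\pm\eta_0$.

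Let $n:=2d-1$. In this cone, choose small vectors $\eta_1,\dots,\eta_{n-1}$ consisting of a basis of $\xi^\perp$ and its opposites. Choose also a small $\eta_n$ with $\eta_n\cdot\xi>0$. Set $x_i:=x(\bar y,p_0+\eta_i)$ and
\[
m_i:=c_0-c_i-(c_0-c_i)(\bar y),\qquad\text{so that}\quad m_i(\bar y)=0,\quad\nabla m_i(\bar y)=\eta_i .
\]

Near $\bar y$ we use coordinates $(s,z)\in\R\times\R^{d-1}$ that are centred at $\bar y$ and affine in $\nabla_xc(x_0,y)$. We choose them so that, at $\bar y$, the vector $\partial_s$ equals $\xi$ and the $z$-directions are orthogonal to $\eta_n$. The $s$-axis is then a $c$-segment based at $x_0$. By \eqref{taylor}, $\partial_sm_i(0)=0$ and $\partial_s^2m_i(0)<0$ for $1\le i<n$. The vectors $\nabla_zm_i(0)$, for these $i$, consist of a basis of $\R^{d-1}$ and its opposites. Hence $m:=\max_{1\le i<n}m_i$ and $m_n$ satisfy, near the origin,
\[
m(s,0)\le-a_1s^2,\qquad m(s,z)\ge a_1|z|-a_2s^2,\qquad m_n(s,z)=a_3s+O(s^2+|z|^2),
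\]
with $a_1,a_2,a_3>0$. For small $\ell>0$, define
\[
\Psi:=\max\{m,\ m_n-\tfrac32a_3\ell\}\quad\text{on }Y,\qquad O:=\{0<s<2\ell,\ |z|<\ell\}.
\]
We have $\Psi\ge0$ on $\partial O$: use $m$ on the faces $s=0$ and $|z|=\ell$, and $m_n$ on the face $s=2\ell$. Moreover $\Psi(\ell,0)<0$, and $\Psi\ge-4a_2\ell^2$ on $\overline O$. Finally, $\Psi(-s_0,0)\le-a_1s_0^2$ for a small $s_0>0$ independent of $\ell$. We can thus fix $\ell$ and a number $u_0$ such that
\[
\min_Y\Psi<\min_{\overline O}\Psi<u_0<\min_{\partial O}\Psi .
\]
By construction, $\Psi=c_0+\max_{1\le i\le n}(u_i-c_i)$ for some constants $u_i$.

\emph{Step 2: the game.} Choose a smooth $\Pi\ge0$ which vanishes on $\overline O$ and satisfies $\Psi+\Pi>u_0$ on $Y\setminus O$. Put $\tilde c_0:=c_0+\Pi$, $\tilde c_i:=c_i$ for $i\ge1$, and
\[
U^*:=\max_{0\le i\le n}(u_i-\tilde c_i).
\]
The index $0$ attains this maximum only inside $O$, and it does so on a set with non-empty interior. For some $\chi>0$,
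\begin{equation}\label{well}
\tilde c_0+U^*\ge u_0+3\chi\ \text{ on }Y\setminus O,\qquad c_0+U^*\ge\min_Y(c_0+U^*)+3\chi\ \text{ on }O .
\end{equation}
Adding a common constant to $u_0,\dots,u_n$ preserves \eqref{well}, so we may assume that $\int_Ye^{U^*/\kappa}=1$.

Let $\mu_i$ be the integral of $e^{U^*/\kappa}$ over the cell $\{u_i-\tilde c_i=U^*\}$. The cells overlap on null sets, because $\nabla(c_i-c_j)$ does not vanish for $i\ne j$. So $\sum\mu_i=1$, and $\mu_0>0$. We discard the indices with $\mu_i=0$, which does not change $U^*$, and take $\mu:=\sum\mu_i\delta_{x_i}$. From now on we write $\rho_i:=\mu_i\rho_{x_i}$, so that $\nu=\sum\rho_i$.

\emph{Step 3: the initial profile.} The convex functions
\[
\Gamma_\eps(w):=(\kappa+\eps)\int_Y\Big(\sum_ie^{(w_i-\tilde c_i)/\eps}\Big)^{\frac\eps{\kappa+\eps}}\dd y-\sum_i\mu_iw_i
\]
converge locally uniformly, as $\eps\to0$, to
\[
\Gamma_0(w):=\kappa\int_Ye^{\max_i(w_i-\tilde c_i)/\kappa}\dd y-\sum_i\mu_iw_i .
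\]
The vector $u=(u_i)$ is a critical point of $\Gamma_0$, hence a minimiser. It is the only one. Indeed, for any minimiser $w$, strict convexity of the exponential gives $\max_i(w_i-\tilde c_i)=U^*$. Then $w_i\le u_i$ for all $i$ and $\sum\mu_iw_i=\sum\mu_iu_i$, so $w=u$.

For small $\eps$, the function $\Gamma_\eps$ therefore has a minimiser $u^\eps$, and $u^\eps\to u$. Define
\[
\hat\nu:=\Big(\sum_ie^{(u_i^\eps-\tilde c_i)/\eps}\Big)^{\frac\eps{\kappa+\eps}},\qquad\hat U:=\kappa\log\hat\nu,\qquad\hat\rho_i:=e^{(u_i^\eps-\tilde c_i-\hat U)/\eps}.
\]
Then $\sum\hat\rho_i=\hat\nu$, and $\nabla\Gamma_\eps(u^\eps)=0$ means that $\int\hat\rho_i=\mu_i$. So $\hat\rho$ is an admissible profile. Furthermore $\hat U\to U^*$ uniformly, $\|\hat U\|_{C^1}\le C$, $\|\hat\rho_i\|_{C^1}\le C/\eps$, and
\begin{equation}\label{stat}
\eps\nabla\hat\rho_i+\hat\rho_i\nabla(\tilde c_i+\hat U)=0 .
\end{equation}
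Set $A:=e^{\chi/\eps}$. By \eqref{well}, for small $\eps$,
\begin{equation}\label{tail}
\hat\rho_0\le A^{-2}\quad\text{on }Y\setminus O .
\end{equation}

\emph{Step 4: estimates on the trajectory.} Consider a trajectory starting from $\hat\rho$, and let $U:=\kappa\log\nu_t$. By \eqref{agg} and (P1)--(P3), we have $\|U\|_{C^\alpha}\le C$ for all $t\ge0$, and $\nabla U$ is bounded in $L^q$ on time intervals of length one. In particular $\rho_i\le\nu\le C$. In the time variable $\eps t$, the function $\rho_0$ solves \eqref{lin} with $a=1$ and $F=\rho_0\nabla(c_0+U)/\eps$. The $L^q$ norm of this $F$ on intervals of length two in the new variable is at most $C/\eps$. By (P1),
\begin{equation}\label{rhohold}
\|\rho_0(t)\|_{C^\alpha}\le C/\eps\qquad\text{for all }t\ge0 .
\end{equation}

Introduce
\[
\mathcal R(t):=\eps\sum_i\int\rho_i\log\frac{\rho_i}{\hat\rho_i}+\kappa\int\nu\log\frac\nu{\hat\nu}.
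\]
Inserting the definition of $\hat\rho_i$, we see that $\mathcal R-\int\Pi\rho_0$ differs from $\F$ by a constant. As $\mathcal R(0)=0$ and $\Pi\ge0$,
\begin{equation}\label{energy}
\mathcal R(t)+\int_0^t\D\le\int\Pi\rho_0(t)\le C\int_{Y\setminus O}\rho_0(t).
\end{equation}
Relative entropy dominates the squared Hellinger distance, and all our densities are bounded. Hence
\begin{equation}\label{l2}
\sum_i\|\rho_i-\hat\rho_i\|_{L^2}^2\le C\mathcal R/\eps .
\end{equation}
Summing \eqref{stat} over $i$ and subtracting the result from $\nu\av b$, we find
\[
\nu\av b=(\kappa+\eps)\nabla(\nu-\hat\nu)+\sum_i(\rho_i-\hat\rho_i)\nabla c_i-\hat\rho_0\nabla\Pi .
\]
By \eqref{l2} and \eqref{tail}, the field $E:=\nabla(U-\hat U)$ therefore satisfies
\begin{equation}\label{E}
\|E\|_{L^2}^2\le C\big(\D+\mathcal R/\eps+A^{-4}\big).
\end{equation}

\emph{Step 5: the escaped mass.} Let $f:=\rho_0/\hat\rho_0$. By \eqref{stat},
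\[
\partial_t\rho_0=\dive\big(\eps\hat\rho_0\nabla f+f\hat\rho_0(E-\nabla\Pi)\big).
\]
Let $\Phi(f):=f^2/(2A)$ for $0\le f\le A$ and $\Phi(f):=f-A/2$ for $f\ge A$, and set
\[
M(t):=\int_Y\Phi(f)\hat\rho_0 .
\]
Then $M(0)\le1/(2A)$. Since $f\le\Phi(f)+A/2$, the bound \eqref{tail} gives
\begin{equation}\label{mass}
\int_{Y\setminus O}\rho_0\le M+C/A .
\end{equation}
By the chain rule, Young's inequality and \eqref{tail},
\begin{equation}\label{Mdot}
M'\le\frac1{4\eps A}\int_{\{f<A\}}f^2\hat\rho_0\,|E-\nabla\Pi|^2\le\frac1\eps\,\|\Phi(f)\hat\rho_0\|_\infty\|E\|_{L^2}^2+\frac C{\eps A}.
\end{equation}
The first term on the right is a product of two small quantities, and this is what prevents a chain of escapes.

Suppose that $M\le A^{-1/2}$ on $[0,T]$. By \eqref{energy} and \eqref{mass}, $\mathcal R(t)+\int_0^t\D\le CA^{-1/2}$ on this interval. Then \eqref{E} gives
\[
\int_0^T\|E\|_{L^2}^2\le C(1+T/\eps)A^{-1/2}.
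\]
Next we use the interpolation inequality $\|k\|_\infty\le C\|k\|_{L^2}^\vartheta\|k\|_{C^\alpha}^{1-\vartheta}$, where $\vartheta=2\alpha/(2\alpha+d)$. As $\Phi$ is $1$-Lipschitz, \eqref{l2} and \eqref{rhohold} give
\[
\|\Phi(f)\hat\rho_0\|_\infty\le C/A+\|\rho_0-\hat\rho_0\|_\infty\le C\eps^{-1}A^{-\vartheta/4}.
\]
Integrating \eqref{Mdot}, we obtain
\[
M\le C\eps^{-3}(1+T)A^{-\vartheta/4}A^{-1/2}\qquad\text{on }[0,T].
\]
If $T\le A^{\vartheta/8}$ and $\eps$ is small, the right-hand side is less than $\frac12A^{-1/2}$. Since $M$ is continuous, it follows that $M\le A^{-1/2}$ on the whole interval $[0,A^{\vartheta/8}]$.

Uniformly on this interval, as $\eps\to0$, we have $\int_O\rho_0\to\mu_0$ by \eqref{mass}. We also have $\|U-U^*\|_\infty\to0$, by \eqref{l2} and the H\"older bound on $U$. By \eqref{well}, each player of type $x_0$ whose action is in $O$ then has regret at least $2\chi$. Hence, for small $\eps$,
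\[
\Gap(\gamma_t)\ge\mu_0\chi\qquad\text{for }0\le t\le e^{\vartheta\chi/(8\eps)} .
\]
The theorem follows with any $\delta<\chi\min\{\mu_0,\vartheta/8\}$.

\end{document}
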